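\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Problem}[Thm]{Problem}
\newcommand{\inv}{^{-1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\mE}{\mathcal E}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mY}{\mathcal Y}
\newcommand{\FF}{\mathbb F}
\newcommand{\Co}{\mathrm C}

\begin{document}

\title[Finite $p$-groups and $F$-inverse covers]{Finite $p$-groups that reflect a graph\\ and the size of $F$-inverse covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auinger, Bitterlich and Otto obtained finite $F$-inverse covers from finite groups that reflect the connectivity of a given finite graph. We show that, for every prime $p$, such a group can be chosen to be a $p$-group. If the graph has $n$ vertices and $p\ge n$, it can be chosen of exponent $p$ and nilpotency class at most $n-1$, and this bound on the class is optimal. We also show that the worst-case size of a smallest $F$-inverse cover is doubly exponential: every inverse monoid of order $n$ has an $F$-inverse cover of order $2^{2^{O(n\log n)}}$, and order $2^{2^{\Omega(n)}}$ is sometimes necessary.
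\end{abstract}
\maketitle

\section{Introduction}

Henckell and Rhodes~\cite{HR} asked whether every finite inverse monoid has a finite $F$-inverse cover. Auinger and Szendrei~\cite{ASz} turned this into a question about graphs and varieties of groups, and the limited reach of Abelian groups in that setting was described in~\cite{Sza,SzSz}. The answer is affirmative. Following Bitterlich~\cite{Bit} and building on Otto's acyclic groups and groupoids~\cite{Otto}, Auinger, Bitterlich and Otto~\cite{ABO} construct, for each finite connected graph, a finite group that is generated by the edges and reflects the connectivity of the graph (Definition~\ref{def:reflect} below). Applied to a Cayley graph, this result yields the cover.

Their group is the last in a chain of permutation groups, each acting on graphs assembled from cosets of its predecessor. The method does not control the composition factors, and the evident bound on the order is a tower of exponentials whose height grows with the number of edges. This leaves the following.

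\begin{Problem}
Which kinds of finite groups suffice to reflect a graph, and how large must these groups, and finite $F$-inverse covers, be?
\end{Problem}

We prove that $p$-groups suffice for every prime $p$ (Theorem~\ref{thm:all}). The proof takes about a page, and the group depends only on $p$ and the number of edges. A second construction gives the optimal nilpotency class and, for a fixed number of vertices, the optimal order of magnitude of the logarithm of the group order (Theorem~\ref{thm:nil}). Finally, if $f(n)$ is the least number such that every inverse monoid of order at most $n$ has an $F$-inverse cover of order at most $f(n)$, then Theorem~\ref{thm:size} gives
\[
2^{2^{\Omega(n)}}\le f(n)\le 2^{2^{O(n\log n)}}.
\]

Two gaps remain. We do not know whether the factor $\log n$ can be removed. Nor do we know whether the optimal class can be reached when $p$ is smaller than the number of vertices; the groups of Theorem~\ref{thm:all} are themselves of tower size. The higher acyclicity conditions of~\cite{Otto} and the applications in~\cite{ABO2} are not treated here.

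Section~\ref{sec:monoids} fixes notation, states the results and derives covers from groups. Section~\ref{sec:tools} provides the algebraic tools for the nilpotent construction. The groups are constructed in Section~\ref{sec:groups}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Inverse monoids}\label{sec:monoids}

\subsection{Preliminaries}\label{sec:prelim}
For background see~\cite{Lawson,Petrich}. We write $\le$ for the natural order of an inverse monoid $S$ and $\sigma$ for its least group congruence. The monoid $S$ is \emph{$E$-unitary} if the $\sigma$-class of $1$ consists of idempotents, and \emph{$F$-inverse} if each $\sigma$-class has a greatest element. It is a \emph{cover of $M$ over the group $S/\sigma$} if it maps onto $M$ by a homomorphism that separates idempotents.

We use the following standard observation. Let $H$ be a group and let $S\subseteq H\times M$ be an inverse submonoid that projects onto both factors. If every fibre of $S\to H$ has a greatest element, then the fibres are the $\sigma$-classes, and $S$ is an $F$-inverse cover of $M$ over $H$.

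For an alphabet $A$ put $\til A=A\cup A\inv$. The value of $w\in\til A^*$ in an $A$-generated group or inverse monoid $M$ is $[w]_M$. Distinct letters may have the same value.

\subsection{Graphs}
Graphs are finite and oriented, with loops and multiple edges allowed. A graph $\mE$ has vertex set $V$ and set of positive edges $E$. An edge $e\in\til E$ leads from $\alpha e$ to $\omega e$, and $e\inv$ leads back. Paths are regarded as words over $\til E$. A path is \emph{over} $B\subseteq E$ if its letters lie in $\til B$, and it \emph{avoids} $B$ if none of them does.

Let $w_{e\to1}$ be the word $w$ with all letters $e^{\pm1}$ deleted. An $E$-generated group $G$ is \emph{retractable} if $[w]_G=1$ implies $[w_{e\to1}]_G=1$ for all $w$ and $e$. Deletion of $e$ is then an endomorphism of $G$. The \emph{content} $\Co(g)$ of $g\in G$ is the set of those $e$ whose deletion changes $g$. It is the least set $B$ such that $g$ lies in the subgroup $G[B]$ generated by $B$.

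\begin{Def}\label{def:reflect}
An $E$-generated group $G$ \emph{reflects} $\mE$ if the following hold.
\begin{enumerate}
\item[(R1)] The action of the automorphism group of $\mE$ on $E$ extends to an action on $G$ by automorphisms.
\item[(R2)] $G$ is retractable.
\item[(R3)] For every path $\pi\colon u\to v$ there is a path $u\to v$ over $\Co([\pi]_G)$ with the same value in $G$. In particular, $[\pi]_G=1$ implies $u=v$.
\end{enumerate}
\end{Def}

The main result of~\cite{ABO} is that every connected graph is reflected by some finite group \cite[Lemma~2.5]{ABO}.

\subsection{The main results}

\begin{Thm}\label{thm:all}
For every finite set $E$ and every prime $p$ there is a finite $p$-group that reflects all graphs whose set of positive edges is $E$.
\end{Thm}

\begin{Thm}\label{thm:nil}
Let $n\ge2$.
\begin{enumerate}
\item For every prime $p\ge n$, every connected graph with $n$ vertices is reflected by a group of exponent $p$, nilpotency class at most $n-1$ and order at most $p^{(n-1)|E|^{n-1}}$.
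\item For every $t\ge2$ there is a connected graph with $n$ vertices and $|E|=(n-1)t$ such that every group reflecting it has order at least $2^{(t-1)t^{n-2}}$ and is not nilpotent of class less than $n-1$.
\end{enumerate}
\end{Thm}

For fixed $n$, the least possible value of $\log|G|$ is thus of order $|E|^{n-1}$ in the worst case.

\begin{Thm}\label{thm:size}
The following hold, with absolute implied constants.
\begin{enumerate}
\item Every $A$-generated inverse monoid $M$ of order $n$ has an $F$-inverse cover of order $2^{2^{O(n^2\log n)}}$ of the form $\{([w]_H,[w]_M)\colon w\in\til A^*\}$, where $H$ is an $A$-generated group.
\item Every inverse monoid of order $n$ has an $F$-inverse cover of order $2^{2^{O(n\log n)}}$.
\item For every $k\ge1$ there is an inverse monoid of order $7k+5$ all of whose $F$-inverse covers have order at least $2^{2^k}$.
\end{enumerate}
\end{Thm}

The covers in (1) are $A$-generated, like those of~\cite{ABO}; the covers in (2) need not be. Part (1) rests on the following companion of Theorem~\ref{thm:nil}(1), in which the class does not depend on the number of vertices.

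\begin{Lemma}\label{lem:family}
Let $\mE$ be a connected graph, $(E_x)_{x\in X}$ a family of $d\ge1$ subsets of $E$, and $p>d$ a prime. There is a retractable $E$-generated $p$-group $G$ of class at most $d$ and order at most $p^{d|E|^d}$ such that:
\begin{enumerate}
\item every permutation of $E$ that permutes the indexed family $(E_x)$ extends to an automorphism of $G$;
\item for every path $\pi\colon u\to v$ there is a path $u\to v$ with the same value in $G$ that avoids every $E_x$ disjoint from $\Co([\pi]_G)$.
\end{enumerate}
\end{Lemma}

\subsection{$F$-inverse covers}\label{sec:covers}
The Cayley graph $\mQ$ of a finite $A$-generated group $Q$ has edges $(q,a)\colon q\to q[a]_Q$ for $a\in\til A$, with $E=Q\times A$, and $Q$ acts on it by left multiplication. Let $\pi(w)$ be the path from $1$ with label $w$. Suppose the action extends to an $E$-generated group $G$. Then
\begin{equation}\label{eq:H}
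[w]_H=([\pi(w)]_G,[w]_Q)
\end{equation}
defines an $A$-generated subgroup $H$ of $G\rtimes Q$.

Let $M$ be a finite $A$-generated inverse monoid such that
\begin{equation}\label{eq:unitary}
[w]_Q=1\ \Longrightarrow\ [w]_M\text{ is idempotent}.
\end{equation}
By \cite[Theorem~2.4]{ABO}, if $G$ is finite and reflects $\mQ$, then $\{([w]_H,[w]_M)\colon w\in\til A^*\}$ is an $F$-inverse cover of $M$ over $H$.

\begin{Cor}
If $M$ and $Q$ satisfy \eqref{eq:unitary} and $p$ is any prime, then $M$ has a finite $A$-generated $F$-inverse cover over a group $H$ that has a normal $p$-subgroup with quotient $Q$. In particular, a finite inverse monoid has a finite $F$-inverse cover over a $p$-group if and only if it has a finite $E$-unitary cover over a $p$-group. The same holds for solvable groups and for groups of odd order.
\end{Cor}

\begin{proof}
For the first assertion take $G$ from Theorem~\ref{thm:all}. If $P$ is a finite $E$-unitary cover of $M$, then \eqref{eq:unitary} holds with $A=P$ and $Q=P/\sigma$; use $p=3$ in the case of odd order. Conversely, $F$-inverse monoids are $E$-unitary.
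\end{proof}

For the bounds on size we make a specific choice of $Q$. Identify $M$ with its Wagner--Preston representation on $X=M$, in which $m$ is the partial bijection $x\mapsto xm$ with domain $\{x\colon xmm\inv=x\}$. The natural order becomes restriction. Extend each $[a]_M$, for $a\in A$, to a permutation of $X$, and let $Q$ be the group generated by these permutations.

Call an edge $(q,a)\in\til E$ \emph{blocked for $x$} if $[a]_M$ is undefined at $xq$. An edge is blocked for $x$ exactly when its inverse is. The map $[w]_M$ is the restriction of $[w]_Q$ to those $x$ for which no edge of $\pi(w)$ is blocked.

\begin{proof}[Proof of Theorem~\ref{thm:size}(1), given Lemma~\ref{lem:family}]
Identifying letters with the same value in $M$, we may assume $|A|\le n$. Let $E_x$ be the set of positive edges blocked for $x$. Apply the lemma to $\mQ$ with $d=n$ and a prime $n<p\le2n$. Left multiplication by $q$ maps $E_x$ to $E_{xq\inv}$, so $Q$ acts on $G$ and \eqref{eq:H} defines a group $H$.

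Let $h=(g,q)\in H$. The lemma gives a word $w$ with $[w]_H=h$ such that $\pi(w)$ avoids every $E_x$ disjoint from $\Co(g)$. Suppose that $[w']_H=h$ and $[w']_M$ is defined at $x$. Then $\pi(w')$ avoids $E_x$, so $\Co(g)\cap E_x=\varnothing$, and $[w]_M$ is defined at $x$. Both maps are restrictions of $q$, whence $[w']_M\le[w]_M$. Thus the fibre over $h$ has a greatest element. The order of the cover is at most $n\cdot n!\cdot p^{n(n\cdot n!)^n}$.
\end{proof}

\section{Tools}\label{sec:tools}

This section is used only in Section~\ref{sec:nil}.

\subsection{Products of linear ideals}
For a free matroid the next lemma is due to Conca and Herzog~\cite{CH}. For uniform matroids and principal ideals see~\cite{BTX}, and for related geometric results see~\cite{EFL}. We claim no novelty for it. The proof follows the method of~\cite{CH,DS}.

\begin{Lemma}\label{lem:ideals}
Let a matroid on $X$ have rank $k$, rank function $\rho$ and set of bases $\mathfrak B$. For $x\in X$ let $I_x$ be an ideal generated by linear forms in a polynomial ring in finitely many variables over a field. Put $I_T=\sum_{x\in T}I_x$. Then
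\[
\sum_{B\in\mathfrak B}\ \prod_{x\in B}I_x=\bigcap_{F\subseteq X}I_{X\setminus F}^{\,k-\rho(F)}.
\]
\end{Lemma}

\begin{proof}
Call the left side $J$ and the right side $J'$. Since $|B\setminus F|\ge k-\rho(F)$ for each basis $B$, we have $J\subseteq J'$. For the converse, extend scalars so that the field is infinite, and use induction on $k$ plus the number of variables. The case $k=0$ and the case of no variables are trivial.

Deleting the loops of the matroid preserves $J$ and can only enlarge $J'$, so assume there are none. Let $\mathfrak m$ be the ideal generated by all variables. If $I_X\ne\mathfrak m$, both sides are extended from a polynomial subring in fewer variables and we are done. So let $I_X=\mathfrak m$, and choose a linear form $y$ outside every $I_T\ne\mathfrak m$.

Let $\Phi\in J'$ be homogeneous. Its degree is at least $k$. By induction modulo $y$ we have $\Phi=\Psi+y\Phi'$ with $\Psi\in J$ and $\Phi'\in\mathfrak m^{k-1}$. Hence $y\Phi'\in J'$.

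Fix $x\in X$. For $F\subseteq X\setminus\{x\}$ put $T=X\setminus(F\cup\{x\})$ and $j=k-\rho(F\cup\{x\})\le k-1$. Then $\Phi'\in I_T^j$: this is clear if $I_T=\mathfrak m$, and otherwise $y$ is not a zero divisor modulo $I_T^j$. These ideals $I_T^j$ make up the right side of the assertion for the contraction of the matroid by $x$. By induction $\Phi'$ lies in the corresponding left side, so $I_x\Phi'\subseteq J$. Summing over $x$ gives $y\Phi'\in J$.
\end{proof}

\subsection{Independent words and tensors of cycles}\label{sec:words}
Let $\mE$ be a connected graph. We treat two settings at once. Each consists of a matroid on a finite set $X$, with rank function $r$, and of subsets $E_x\subseteq E$ for $x\in X$.
\begin{itemize}
\item[--] In the \emph{forest setting}, $X=E$, $E_x=\{x\}$, and the independent sets are the forests of $\mE$.
\item[--] In the \emph{free setting}, the family $(E_x)$ is arbitrary and all subsets of $X$ are independent.
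\end{itemize}
Put $d=r(X)$. A word $e_1\cdots e_k\in E^*$ is \emph{independent} if there are distinct labels $x_1,\dots,x_k\in X$ that form an independent set and satisfy $e_i\in E_{x_i}$. Independent words have length at most $d$, and their subwords are independent. For $F\subseteq X$ put $E[F]=E\setminus\bigcup_{x\notin F}E_x$. Letters in $E[F]$ can only have labels in $F$, so
\begin{equation}\label{eq:count}
\text{an independent word has at most $r(F)$ letters from $E[F]$},
\end{equation}
counted with multiplicity.

Let $Z\subseteq\FF_p^E$ be the cycle space of $\mE$. Let $Z(B)$ be the space of cycles supported on $B\subseteq E$, and put $Z_F=Z(E[F])$. We view a tensor $P\in Z^{\otimes k}$ as a function on the words of length $k$ over $E$. Let $K_k$ be the span of the pure tensors that have, for some $F\subseteq X$, more than $r(F)$ factors in $Z_F$. By \eqref{eq:count}, the elements of $K_k$ vanish at independent words.

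\begin{Prop}\label{prop:tensor}
Let $1\le k\le d$ and $x\in X$, and let $Y$ be the set of positive edges of a component of $\mE-E_x$. If $P\in Z^{\otimes k}$ vanishes at all independent words with a letter outside $Y$, then $P\in Z(Y)^{\otimes k}+K_k$.
\end{Prop}

\begin{proof}
Put $Z'=Z(E\setminus E_x)$. We first prove two statements about an arbitrary $P\in Z^{\otimes k}$.
\begin{enumerate}
\item[(a)] If $P$ vanishes at all independent words, then $P\in K_k$.
\item[(b)] If $P$ vanishes at all independent words with a letter in $E_x$, then $P\in Z'^{\otimes k}+K_k$.
\end{enumerate}

Regard a linear functional $\Phi$ on $Z^{\otimes k}$ as an element of multidegree $(1,\dots,1)$ in the symmetric algebra of $(Z^*)^{\oplus k}$. For $y\in X$ let $I_y$ be generated by the coordinate functions of the edges in $E_y$, on all $k$ copies of $Z$. Then $I_{X\setminus F}$ is generated by the $k$ copies of the annihilator of $Z_F$. Extending a basis of $Z_F$ to one of $Z$ shows that $\Phi\in I_{X\setminus F}^{k-j}$ whenever $\Phi$ kills all pure tensors with more than $j$ factors in $Z_F$. Lemma~\ref{lem:ideals} therefore gives the following, for any matroid of rank $k$ on $X$ with rank function $\rho$.
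\begin{quote}
$(*)$ If, for every $F$, the functional $\Phi$ kills all pure tensors with more than $\rho(F)$ factors in $Z_F$, then $\Phi$ is a linear combination of evaluations at words that can be labelled by a basis of that matroid.
\end{quote}

For (a), take as bases all independent $k$-sets, so that $\rho=\min(r,k)$. By $(*)$, every functional that kills $K_k$ kills $P$.

For (b), suppose first that $r(\{x\})=0$. Then we are in the forest setting, $x$ is a loop edge, and $Z=Z'\oplus Z_{\{x\}}$. Hence $Z^{\otimes k}=Z'^{\otimes k}+K_k$. Otherwise take as bases the independent $k$-sets containing $x$. Then
\[
\rho(F)=\begin{cases}\min(r(F),k)&\text{if }x\in F,\\ \min(r(F\cup\{x\}),k)-1&\text{if }x\notin F.\end{cases}
\]
By $(*)$ it suffices to show that a pure tensor with more than $\rho(F)$ factors in $Z_F$ lies in $Z'^{\otimes k}+K_k$. This is clear if $x\in F$. If $x\notin F$, then $Z_F\subseteq Z'$, so we are done if all $k$ factors lie in $Z_F$. Otherwise at least $r(F\cup\{x\})$ factors do, and we are done if this number exceeds $r(F)$.

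In the remaining case $r(F\cup\{x\})=r(F)$. We are then in the forest setting, and $F\cup\{x\}$ supports a cycle $z$ through $x$, so that $Z=Z'\oplus\FF_pz$. Expand the factors outside $Z_F$ along this decomposition. Each resulting term lies in $Z'^{\otimes k}$ or has more than $r(F\cup\{x\})$ factors in $Z_{F\cup\{x\}}$. This proves (b).

Now let $P$ be as in the proposition. By (b), after subtracting an element of $K_k$ we may assume $P\in Z'^{\otimes k}$. The space $Z'$ is the direct sum of the cycle spaces of the components of $\mE-E_x$. Hence the function $P_Y$ that agrees with $P$ on words over $Y$ and vanishes elsewhere lies in $Z(Y)^{\otimes k}$. By (a), $P-P_Y\in K_k$.
\end{proof}

\subsection{The Magnus expansion and cuts}
The Magnus expansion $\mu$ sends $e^{\pm1}$ to $(1+\xi_e)^{\pm1}$ in the ring of power series over $\FF_p$ in non-commuting variables $\xi_e$. For $w=e_1\cdots e_k\in E^*$ let $c_w(\pi)$ be the coefficient of $\xi_w=\xi_{e_1}\cdots\xi_{e_k}$ in $\mu(\pi)$.

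\begin{Lemma}\label{lem:cut}
Let $\pi\colon u\to v$ be a path, let $U\subseteq V$, and put $\delta(e)=1_U(\alpha e)-1_U(\omega e)$. Let $w=e_1\cdots e_k$, where $k\ge0$ and $\delta(e_i)=0$ for all $i$. Put $s_0=1_U(u)$, $s_i=1_U(\alpha e_i)$ for $1\le i\le k$, and $s_{k+1}=1_U(v)$. Then, for $0\le i\le k$,
\[
\sum_{e\in E}\delta(e)\,c_{e_1\cdots e_i\,e\,e_{i+1}\cdots e_k}(\pi)=(s_i-s_{i+1})\,c_w(\pi).
\]
\end{Lemma}

\begin{proof}
Multiplying out $\mu(\pi)$ expresses $c_w(\pi)$ as a signed count of the ways to assign the letters of $w$, in order, to steps of $\pi$. Fix such an assignment. A letter $e$ with $\delta(e)\ne0$ does not occur in $w$. When inserted, it must therefore be assigned to a step $e^\varepsilon$ strictly between the steps of $e_i$ and $e_{i+1}$, and it contributes the sign $\varepsilon$. Here the start of $\pi$ replaces $e_0$ and its end replaces $e_{k+1}$. The sum of $\varepsilon\delta(e)$ over these steps telescopes to $s_i-s_{i+1}$.
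\end{proof}

Let $\Pi=\pi_1(\mE,u)$, a subgroup of the free group on $E$, with lower central series $(\gamma_k\Pi)$. Identify $\FF_p^E$ with the span of the $\xi_e$. For $\beta\in\gamma_k\Pi$ the series $\mu(\beta)-1$ has no terms of degree below $k$; let $P_k(\beta)$ be its part of degree $k$. Thus $P_1(\beta)$ is the homology class of $\beta$, and $P_1$ identifies $\Pi^{\mathrm{ab}}\otimes\FF_p$ with $Z$. We use two classical facts \cite[Chapter~5]{MKS}.
\begin{enumerate}
\item[(L1)] (Magnus, Witt.) The map $P_k$ is a homomorphism onto the space $L_k\subseteq Z^{\otimes k}$ of Lie elements of degree $k$. It sends the commutator $[\beta_1,\dots,\beta_k]$ to the bracket $[P_1(\beta_1),\dots,P_1(\beta_k)]$, and its kernel is $\gamma_{k+1}\Pi\cdot(\gamma_k\Pi)^p$.
\item[(L2)] (Dynkin, Specht, Wever.) The linear map $z_1\otimes\dots\otimes z_k\mapsto[z_1,\dots,z_k]$ acts on $L_k$ as multiplication by $k$.
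\end{enumerate}

\section{Construction of the groups}\label{sec:groups}

\subsection{Wreath products: every prime}
As in~\cite{ABO,Otto}, we proceed by induction on sets of generators and keep the groups on smaller sets unchanged. Our induction step records a Fox derivative~\cite{Fox} modulo $p$. The use of elementary Abelian extensions to count the crossings of a cut is familiar from~\cite{AS}.

Write $B-e$ for $B\setminus\{e\}$. We define a finite $B$-generated $p$-group $W(B)$ for each $B\subseteq E$, starting with $W(\varnothing)=1$. For $e\in B$ and $w\in\til B^*$ put
\[
\partial_e^Bw=\sum_{w=w'e^\varepsilon w''}\varepsilon\,[w'_{e\to1}]_{W(B-e)}\ \in\ \FF_p[W(B-e)],
\]
where the sum runs over the occurrences of $e^{\pm1}$ in $w$. The map
\[
w\longmapsto\bigl(\partial_e^Bw,\,[w_{e\to1}]_{W(B-e)}\bigr)\in\FF_p[W(B-e)]\rtimes W(B-e)
\]
is the homomorphism from the free group on $B$ that sends $e$ to $(1,1)$ and each $a\in B-e$ to $(0,[a])$. Its target is the $p$-group $C_p\wr W(B-e)$. Let $W(B)$ be the image of the product of these homomorphisms over all $e\in B$. Thus
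\begin{equation}\label{eq:W}
[w]_{W(B)}=1\iff[w_{e\to1}]_{W(B-e)}=1\text{ and }\partial^B_ew=0\text{ for all }e\in B.
\end{equation}

\begin{Lemma}\label{lem:stable}
Let $a\in B$ and let $w\in\til B^*$ contain no letter $a^{\pm1}$. Then $[w]_{W(B)}=1$ if and only if $[w]_{W(B-a)}=1$.
\end{Lemma}

\begin{proof}
Necessity is the case $e=a$ of \eqref{eq:W}. For sufficiency we use induction on $|B|$. The conditions in \eqref{eq:W} clearly hold for $e=a$. Let $e\ne a$. By \eqref{eq:W} for $B-a$, the word $w_{e\to1}$ is trivial in $W(B-a-e)$ and $\partial_e^{B-a}w=0$. By induction $W(B-a-e)$ is canonically a subgroup of $W(B-e)$, and this inclusion takes $\partial_e^{B-a}w$ to $\partial_e^Bw$. So both conditions hold for $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $G=W(E)$. By Lemma~\ref{lem:stable}, $G[B]=W(B)$ for all $B$, and then \eqref{eq:W} gives (R2). The construction is invariant under all permutations of $E$, which gives (R1).

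Let $\pi\colon u\to v$ be a path over $B$ in any graph with positive edges $E$, and let $e\in B\setminus\Co([\pi]_G)$. For (R3) it suffices to find a path $u\to v$ over $B-e$ with the same value, since this step can be repeated. We have $[\pi]_G=[\pi_{e\to1}]_G$, and hence $\partial_e^B\pi=\partial_e^B(\pi_{e\to1})=0$.

Define $\chi\colon W(B-e)\times V\to\FF_p$ by $\chi(g,x)=1$ if some path $u\to x$ over $B-e$ has value $g$, and $\chi(g,x)=0$ otherwise. Let $\lambda$ be the linear functional on $\FF_p[W(B-e)]$ given by
\[
\lambda(g)=\chi(g,\omega e)-\chi(g,\alpha e).
\]
Follow the quantity $\chi([\pi'_{e\to1}]_G,\omega\pi')$ as $\pi'$ runs through the initial segments of $\pi$. It starts at $\chi(1,u)=1$. A step along an edge of $B-e$, in either direction, leaves it unchanged. A step $e^\varepsilon$ following $\pi'$ changes it by $\varepsilon\lambda([\pi'_{e\to1}]_G)$. Therefore
\[
\chi([\pi]_G,v)=1+\lambda(\partial_e^B\pi)=1,
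\]
so the required path exists.
\end{proof}

\subsection{Truncated Magnus groups: optimal class}\label{sec:nil}
Take either setting of Section~\ref{sec:words} and a prime $p>d$. Let $R$ be the quotient of the power series ring obtained by discarding all monomials $\xi_w$ with $w$ not independent. Let $G$ be the group generated by the units $1+\xi_e$ of $R$. In the forest setting $G$ is a quotient of Milnor's reduced free group~\cite{Milnor}.

The augmentation ideal $\mathfrak a$ of $R$ has dimension at most $d|E|^d$ and satisfies $\mathfrak a^{d+1}=0$. So $G$ has order at most $p^{d|E|^d}$, class at most $d$, and exponent dividing $p$. Substituting $0$ for $\xi_e$ is an endomorphism of $R$. Hence $G$ is retractable, and $\Co([\pi]_G)$ consists of the letters of the independent words $w$ with $c_w(\pi)\ne0$. Every permutation of $E$ that preserves independence of words extends to an automorphism of $G$.

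\begin{Prop}\label{prop:step}
Let $x\in X$ and let $\pi\colon u\to v$ be a path with $\Co([\pi]_G)\cap E_x=\varnothing$. Then the component $\mY$ of $u$ in $\mE-E_x$ contains a path $u\to v$ with the same value as $\pi$.
\end{Prop}

\begin{proof}
Let $U$ and $Y$ be the sets of vertices and positive edges of $\mY$. We first show that $v\in U$ and $\Co([\pi]_G)\subseteq Y$. Let $w$ be an independent word with $c_w(\pi)\ne0$; the empty word is one. It has no letter in $E_x$, whereas every edge $e$ with exactly one end in $U$ lies in $E_x$. Inserting such an $e$ into $w$ gives an independent word: in the free setting the label $x$ is still available, and in the forest setting $e=x$ is a bridge of $\mE$. The new word has coefficient $0$, because $e\notin\Co([\pi]_G)$. Lemma~\ref{lem:cut} now gives $1=s_0=\dots=s_{k+1}$, as required.

After appending a path $v\to u$ in $\mY$, we may assume that $\pi\in\Pi$ and $[\pi]_G\in G[Y]$. Put $\Pi_Y=\pi_1(\mY,u)$. We show by induction on $k\le d+1$ that
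\begin{equation}\label{eq:approx}
[\pi]_G=[\beta\eta]_G\quad\text{for some }\beta\in\gamma_k\Pi\text{ and }\eta\in\Pi_Y.
\end{equation}
This is trivial for $k=1$, and for $k=d+1$ it is the assertion.

Assume \eqref{eq:approx} for some $k\le d$. Then $[\beta]_G\in G[Y]$, so $P_k(\beta)$ vanishes at the independent words with a letter outside $Y$. By Proposition~\ref{prop:tensor} it lies in $Z(Y)^{\otimes k}+K_k$. Since $k<p$, (L2) shows that $P_k(\beta)$ is a sum of brackets $[z_1,\dots,z_k]$ of two kinds:
\begin{enumerate}
\item[(i)] all $z_i$ lie in $Z(Y)$;
\item[(ii)] for some $F$, more than $r(F)$ of the $z_i$ lie in $Z_F$.
\end{enumerate}
Lift each bracket to a commutator $[\beta_1,\dots,\beta_k]$ with $\beta_i\in\Pi$ and $P_1(\beta_i)=z_i$. In case (i) choose all $\beta_i$ in $\Pi_Y$.

In case (ii), whenever $z_i\in Z_F$, choose for $\beta_i$ a product of conjugates of closed paths over $E[F]$. Its value lies in $1+\mathfrak b$, where $\mathfrak b$ is the ideal of $R$ generated by the $\xi_e$ with $e\in E[F]$. For $i,j\ge0$, the commutator of units in $1+\mathfrak b^i$ and $1+\mathfrak b^j$ lies in $1+\mathfrak b^{i+j}$. Since $\mathfrak b^{r(F)+1}=0$ by \eqref{eq:count}, the lifted commutator is trivial in $G$.

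We obtain $\eta'\in\gamma_k\Pi_Y$ and $\nu\in\gamma_k\Pi$ with $[\nu]_G=1$ and $P_k(\beta)=P_k(\nu\eta')$. By (L1), and because $p$th powers are trivial in $G$, we have $[\beta]_G=[\beta'\eta']_G$ for some $\beta'\in\gamma_{k+1}\Pi$. This proves \eqref{eq:approx} for $k+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family} and Theorem~\ref{thm:nil}(1)]
Use the free setting for the lemma and the forest setting, where $d=n-1$, for the theorem. It remains to replace a path $\pi$ by one with the same ends and value that avoids every $E_x$ disjoint from $\Co([\pi]_G)$. We use induction on $|E|$. If all these sets $E_x$ are empty, there is nothing to do. Otherwise Proposition~\ref{prop:step} moves $\pi$ into a connected subgraph $\mY$ with fewer edges. Give $\mY$ its own forest setting, or the free setting with the sets $E_x\cap Y$, as appropriate. Independence of words over $Y$ is unchanged, so the associated group is $G[Y]$, with the same contents. The induction hypothesis applies.
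\end{proof}

\subsection{Smaller covers}
We now prove Theorem~\ref{thm:size}(2). The idea of Lemma~\ref{lem:cut} is used again, but with polynomially many sets of edges in place of single edges. The counting functions below are discrete versions of Chen's iterated integrals~\cite{Chen}. Let $X=M$, $Q$ and the notion of a blocked edge be as in Section~\ref{sec:covers}, with $A=M$.

The set $X^3$ is partitioned into orbits under the coordinatewise partial action of $M$. For a triple $(x,y,z)$ and an orbit $K$, consider the edges $(q,a)\in\til E$ with $(x,y,z)q\in K$. Let $B'$ consist of those that are blocked for $x$, and $B''$ of those that are blocked for $y$ but not for $x$. We call $B'$ with the label $x$, and $B''$ with the label $y$, \emph{gates}. There are at most $2n^6$ gates, and every edge of a gate is blocked for its label. Left multiplication by $q\inv$ takes gates labelled $x$ to gates labelled $xq$.

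A \emph{test} is a sequence $\tau=(B_1,t_1)\cdots(B_k,t_k)$, $k\ge0$, where the $B_i$ are gates with distinct labels and the $t_i$ are distinct numbers in $(0,\frac12)$. View each pair of mutually inverse edges as a unit interval. For each $e\in B_i$ place an \emph{$i$-mark} on $e$ at distance $t_i$ from its initial end. For a path $\pi$ let $c_\tau(\pi)\in\FF_2$ be the parity of the number of sequences of times $\theta_1<\dots<\theta_k$ such that $\pi$ passes an $i$-mark at time $\theta_i$ for each $i$. The function $c_\tau$ depends only on the gates and the relative order of the $t_i$. So the number of these functions is at most
\[
N=\sum_{k=0}^nk!\,(2n^6)^k=2^{O(n\log n)}.
\]

For consecutive paths we have
\begin{equation}\label{eq:concat}
c_\tau(\pi\pi')=\sum_{\tau=\tau'\tau''}c_{\tau'}(\pi)\,c_{\tau''}(\pi').
\end{equation}
Assign to an $i$-mark the elementary matrix over $\FF_2$, with indices $0,\dots,k$, that has an off-diagonal $1$ in position $(i-1,i)$. Then $c_\tau(\pi)$ is the $(0,k)$ entry of the product of these matrices along $\pi$. They are involutions, so $c_\tau(ee\inv)=0$ for $k\ge1$.

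Call two words $w$ equivalent if they have the same value $[w]_Q$ and the same values $c_\tau(\pi(w))$ for all tests. By \eqref{eq:concat} and the invariance of the set of gates under $Q$, this is a congruence on $\til A^*$. It identifies $aa\inv$ with $1$ for $a\in\til A$. The quotient is therefore a group $H$, of order at most $n!\,2^N$.

For $h=[w]_H$ let $D(h)$ be the set of $x\in X$ such that $c_\tau(\pi(w))=0$ for every test in which the label $x$ occurs. Let $\varphi(h)$ be the restriction of $[w]_Q$ to $D(h)$. Then
\begin{equation}\label{eq:pre}
[w]_M\subseteq\varphi([w]_H),\qquad\varphi(g)\varphi(h)\subseteq\varphi(gh),\qquad\varphi(h\inv)=\varphi(h)\inv.
\end{equation}
The first inclusion holds because a path with no edge blocked for $x$ passes no mark of a gate labelled $x$. The second follows from \eqref{eq:concat} and the action of $Q$ on labels. The equality follows by reversing tests.

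\begin{Lemma}\label{lem:triple}
Let $h=[w]_H$ and $x,y\in D(h)$. Suppose that every element of $M$ defined at $x$ and $y$ is defined at $z$. Then $z\in D(h)$, and $(x,y,z)[w]_Q$ lies in the orbit $K$ of $(x,y,z)$.
\end{Lemma}

\begin{proof}
Let $B',B''$ be the gates of $(x,y,z)$ and $K$, and put $U=\{q\colon(x,y,z)q\in K\}$. Thus $1\in U$, and $B'\cup B''$ consists of the edges that start in $U$ and are blocked for $x$ or $y$. By hypothesis, an edge with an end in $U$ that is blocked for neither $x$ nor $y$ is not blocked for $z$, and has both ends in $U$.

Mark the edges of $B'\cup B''$ at distance $t<\frac12$ from their initial ends. Let $s(\theta)$ be the parity of the number of these marks passed by $\pi=\pi(w)$ before time $\theta$. Induction along $\pi$ shows the following.
\begin{itemize}
\item[--] At a vertex, $s=0$ if and only if the vertex lies in $U$.
\item[--] On an edge blocked for $z$, at distance more than $t$ from both ends, $s=1$.
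\end{itemize}
The final value of $s$ is $c_{(B',t)}(\pi)+c_{(B'',t)}(\pi)=0$. Hence $[w]_Q\in U$.

Let $\tau$ be a test whose $i$th label is $z$. If $x$ or $y$ occurs as a label in $\tau$, then $c_\tau(\pi)=0$. Otherwise choose $t$ smaller than all numbers in $\tau$. Every sequence counted by $c_\tau(\pi)$ then has $s(\theta_i)=1$. So $c_\tau(\pi)$ is the sum of $c_{\tau'}(\pi)$ over the tests $\tau'$ obtained by inserting $(B',t)$ or $(B'',t)$ somewhere before the $i$th entry. Each summand is $0$, as $x,y\in D(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
Let $h=[w]_H$ and $q=[w]_Q$. We show that $\varphi(h)\in M$. By \eqref{eq:pre} we can choose $m\in M$ maximal with $m\subseteq\varphi(h)$. Put $x=mm\inv\in D(h)$, and let $y\in D(h)$ be arbitrary. Let $e$ be the product of all idempotents defined at $x$ and $y$.

Every element defined at $x$ and $y$ is defined at the point $e\in X$. By Lemma~\ref{lem:triple}, $e\in D(h)$ and $eq=em_1$ for some $m_1\in M$ with $m_1m_1\inv\ge e$. The element $m'=em_1$ has the same domain as $e$. If $z$ lies in this domain, then $ze=z$ and the lemma applies to $(e,e,z)$. It gives $z\in D(h)$ and some $m_2\in M$ with $eq=em_2$ and $zq=zm_2=zem_2=zm'$. Thus $m'\subseteq\varphi(h)$.

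Now $mm\inv m'=xq=m$, so $m\le m'$ and hence $m=m'$. Therefore $m$ is defined at $y$, which proves $\varphi(h)=m$.

By \eqref{eq:pre}, the set $\{(h,m)\in H\times M\colon m\le\varphi(h)\}$ is an inverse submonoid projecting onto both factors; this is the classical construction of \cite[Theorem~VII.6.11]{Petrich}. By Section~\ref{sec:prelim} it is an $F$-inverse cover of $M$. Its order is at most $n\cdot n!\cdot2^N$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Groups reflecting a graph}

\begin{proof}[Proof of Theorem~\ref{thm:nil}(2)]
Take vertices $1,\dots,n$ and $t$ parallel edges from $i+1$ to $i$ for each $i<n$. Let $G$ reflect this graph; we write edges for their values in $G$. Let $N_i\le G$ consist of the values of the closed paths at $i$ that stay within $\{1,\dots,i\}$.

Fix $i<n$ and let $e_1,\dots,e_t$ be the edges from $i+1$ to $i$. If $1\ne g\in N_i$, then $e_j\in\Co(e_jge_j\inv)$. Indeed, by (R3) this content supports a non-empty closed path at $i+1$, and $e_j$ is the only edge at $i+1$ that it can contain. It follows that the map
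\begin{equation}\label{eq:inj}
N_i^t\to N_{i+1},\qquad(g_1,\dots,g_t)\mapsto(e_1g_1e_1\inv)\cdots(e_tg_te_t\inv)
\end{equation}
is injective. For if two tuples with the same image first differed in position $j$, some $e_jge_j\inv$ with $1\ne g\in N_i$ could be written without $e_j$.

For $i=1$, the ordered products $\prod_{j\in J}e_je_t\inv$ with $J\subseteq\{1,\dots,t-1\}$ are distinct. Otherwise some $e_j$ could be written without $e_j$ and would have empty content, contrary to (R3). Hence $|N_2|\ge2^{t-1}$, and \eqref{eq:inj} gives $|N_n|\ge2^{(t-1)t^{n-2}}$.

Finally, let $2\le i<n$ and $1\ne g\in N_i\cap\gamma_{i-1}G$. Then $(e_1ge_1\inv)(e_2g\inv e_2\inv)$ lies in $N_{i+1}\cap\gamma_iG$, and it is non-trivial by \eqref{eq:inj}. Starting from $N_2\ne1$ we obtain $\gamma_{n-1}G\ne1$.
\end{proof}

\subsection{$F$-inverse covers}

\begin{proof}[Proof of Theorem~\ref{thm:size}(3)]
Take points $a_i,b_i,c_i$ for $1\le i\le k$, and a set $O$ of four further points. Put
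\begin{align*}
T_i&=\{a_j,b_j,c_j\colon j\ge i\},& U_i&=\{a_j,c_j\colon j\ge i\},\\
D_i&=U_i\setminus\{a_i\},& U_i'&=D_i\cup\{b_i\}.
\end{align*}
Let $M$ consist of the identity map on all points and the following partial bijections.
\begin{itemize}
\item[--] Level $0$: the four powers of a $4$-cycle on $O$, each extended by the identity on $U_1$.
\item[--] Level $i$, for $1\le i\le k$: the restrictions of the identity and of the transposition $(a_i\,b_i)$ to $T_i$, $U_i$, $U_i'$ and $D_i$. These are seven maps.
\end{itemize}
Each level is closed under products and inverses. For $i<j$, a map of level $i$ restricts on $T_j$ to the identity of $T_j$ or of $U_j$. Its products with maps of level $j$ therefore have level $j$. So $M$ is an inverse monoid of order $7k+5$.

Let $S$ be a finite $F$-inverse cover of $M$ and put $H=S/\sigma$. For $h\in H$ let $\varphi(h)\in M$ be the image of the greatest element of the class $h$. Then $\varphi(1)=1$, $\varphi(h\inv)=\varphi(h)\inv$ and $\varphi(g)\varphi(h)\le\varphi(gh)$, and every element of $M$ lies below some $\varphi(h)$. For a set $Y$ of points, the elements $h$ for which $\varphi(h)$ is defined on $Y$ and fixes it pointwise thus form a subgroup $H(Y)$. Put $u_i=[H(U_i):H(T_i)]$.

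Choose four elements of $H$ whose images under $\varphi$ extend the four maps of level $0$. They lie in $H(U_1)$. The three maps of level $0$ that move $O$ are maximal in $M$ and undefined at $b_1$. So the chosen elements lie in distinct cosets of $H(T_1)$, and $u_1\ge4$.

A map in $M$ that fixes both $a_i$ and $b_i$ fixes $T_i$ pointwise. Hence $H(U_i)\cap H(U_i')=H(T_i)$. The subgroups $H(U_i)$ and $H(U_i')$ are conjugate by any $g$ for which $\varphi(g)$ extends the transposition on $T_i$. Both lie in $H(D_i)$, so
\[
[H(D_i):H(T_i)]\ge u_i^2.
\]

Let $i<k$. A map in $M$ defined at $c_i$ and $b_{i+1}$ restricts on $T_i$ to the identity or to $(a_i\,b_i)$. So $H(T_i)$ has index at most $2$ in $H(D_i)\cap H(T_{i+1})$. Since $H(D_i)\subseteq H(U_{i+1})$, we get
\[
u_{i+1}\ge[H(D_i):H(D_i)\cap H(T_{i+1})]\ge u_i^2/2.
\]
By induction $u_i/2\ge2^{2^{i-1}}$. Therefore $|S|\ge|H|\ge u_k^2\ge2^{2^k}$.
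\end{proof}

\begin{thebibliography}{99}
\bibitem{ABO} K.~Auinger, J.~Bitterlich and M.~Otto, \emph{Finite approximation of free groups I: the $F$-inverse cover problem}, arXiv:2208.03273.
\bibitem{ABO2} K.~Auinger, J.~Bitterlich and M.~Otto, \emph{Finite approximation of free groups II: the theorems of Ash, Herwig--Lascar and Ribes--Zalesskii, revisited and strengthened}, arXiv:2507.11685.
\bibitem{AS} K.~Auinger and B.~Steinberg, \emph{A constructive version of the Ribes--Zalesskii product theorem}, Math. Z. 250 (2005).
\bibitem{ASz} K.~Auinger and M.~B.~Szendrei, \emph{On $F$-inverse covers of inverse monoids}, J. Pure Appl. Algebra 204 (2006), 493--506.
\bibitem{Bit} J.~Bitterlich, \emph{Finite $F$-inverse covers do exist}, arXiv:1808.05161.
\bibitem{BTX} R.~Burity, \c{S}.~O.~Toh\v{a}neanu and Y.~Xie, \emph{Ideals generated by $a$-fold products of linear forms have linear graded free resolution}, arXiv:2004.07430.
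\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).
\bibitem{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003).
\bibitem{DS} H.~Derksen and J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004).
\bibitem{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, preprint.
\bibitem{Fox} R.~H.~Fox, \emph{Free differential calculus I}, Ann. of Math. 57 (1953).
\bibitem{HR} K.~Henckell and J.~Rhodes, \emph{The theorem of Knast, the $PG=BG$ and type II conjectures}, in: Monoids and Semigroups with Applications, World Scientific, 1991, 453--463.
\bibitem{Lawson} M.~V.~Lawson, \emph{Inverse Semigroups: The Theory of Partial Symmetries}, World Scientific, 1998.
\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group Theory}, Interscience, 1966.
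\bibitem{Milnor} J.~Milnor, \emph{Link groups}, Ann. of Math. 59 (1954).
\bibitem{Otto} M.~Otto, \emph{Acyclicity in finite groups and groupoids}, arXiv:1806.08664.
\bibitem{Petrich} M.~Petrich, \emph{Inverse Semigroups}, Wiley, 1984.
\bibitem{Sza} N.~Szak\'acs, \emph{On the graph condition regarding the $F$-inverse cover problem}, arXiv:1501.06466.
\bibitem{SzSz} N.~Szak\'acs and M.~B.~Szendrei, \emph{On $F$-inverse covers of finite-above inverse monoids}, arXiv:1511.09378.
\end{thebibliography}

\end{document}
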